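\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\K}{\mathbb{C}}
\newcommand{\param}{\mathfrak{c}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\tb}{\mathbf{t}}
\newcommand{\cb}{\mathbf{c}}
\newcommand{\Halg}{\mathbf{H}}
\newcommand{\uH}{\underline{\mathbf{H}}}
\newcommand{\uG}{\underline{\Gamma}}
\newcommand{\Leaf}{\mathcal{L}}
\newcommand{\uL}{\underline{\mathcal{L}}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\bT}{\overline{\mathbf{T}}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\tR}{\widetilde{\mathbf{R}}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\CC}{\operatorname{C}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\off}{\mathrm{off}}
\newtheorem{Thm}{Theorem}[subsection]
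\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\title[Completions of symplectic reflection algebras]{Completions of symplectic reflection algebras:\\ a direct construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short proof of Losev's theorem on completions of symplectic reflection algebras, both at a point and along a symplectic leaf. The isomorphism is obtained by solving the defining relations, order by order, in an explicit matrix algebra.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Setting}\label{SS_setting}
Losev proved in \cite{Lo1} that the completion of a symplectic reflection algebra (SRA) at a point, or along a symplectic leaf, is described by the SRA of the stabilizer. The purpose of this paper is to give a simpler proof of both statements.

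We work over $\K$. Let $(V,\omega)$ be a symplectic vector space, $\Gamma\subset\Sp(V)$ a finite subgroup, and $S$ the set of $s\in\Gamma$ with $\operatorname{rk}(s-\id)=2$. For $s\in S$ let $\omega_s$ be the pull-back of $\omega$ under the projection $V\to\operatorname{im}(s-\id)$ along $V^s$. Take a variable $\tb$, and one variable $\cb(s)$ for each conjugacy class in $S$. Let $\dd$ be the span of the $\cb(s)$, and put $\param:=\K\tb\oplus\dd$. The SRA $\Halg$ is the quotient of $S(\param)\otimes TV\#\Gamma$ by the relations
\begin{equation}\label{eq:rel}
[u,v]=\kappa(u,v):=\tb\,\omega(u,v)+\sum_{s\in S}\cb(s)\omega_s(u,v)s,\qquad u,v\in V.
\end{equation}
It is graded, with $\Gamma,V,\param$ in degrees $0,1,2$. Set $e:=|\Gamma|^{-1}\sum_{\gamma\in\Gamma}\gamma$.

We use three facts about SRA's. They are due to Etingof and Ginzburg, and \cite{Lo1} relies on them as well.
\begin{itemize}
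\item[(EG1)] $\Halg$ is a free graded $S(\param)$-module, with $\Halg/(\param)=SV\#\Gamma$; \cite{EG}, Theorem 1.3.
\item[(EG2)] The algebra $e\Halg e/(\tb)$ is commutative; \cite{EG}, Theorem 1.6.
\item[(EG3)] Specialize $\tb$ to $0$ and the $\cb(s)$ to any numbers. The center of the resulting filtered algebra has associated graded $(SV)^\Gamma$; \cite{EG}, Theorems 3.1 and 3.3.
\end{itemize}
In \cite{EG} the first two are stated, equivalently, for all numerical values of the parameters. We need (EG3) only in Section \ref{S_sheaf}, and Remark \ref{Rem:EG2} shows how our construction recovers (EG2).

\subsection{Completions}\label{SS_completions}
Let $\pi:V^*\to V^*/\Gamma$ be the quotient map. Fix $b\in V^*$ and set $\uG:=\Gamma_b$. Let $\m_b\subset\Halg$ be the preimage of the ideal of $SV\#\Gamma$ generated by the maximal ideal of $\pi(b)$ in $(SV)^\Gamma$, and put $\Halg^{\wedge_b}:=\varprojlim\Halg/\m_b^n$.

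Let $\uH$ be the quotient of $S(\param)\otimes TV\#\uG$ by the relations (\ref{eq:rel}) with $S$ replaced by $S\cap\uG$. Its elements of positive degree form an ideal $\underline{\m}_0$, and we put $\uH^{\wedge_0}:=\varprojlim\uH/\underline{\m}_0^n$. This is the direct product of the graded components of $\uH$.

\begin{Thm}[\cite{Lo1}, Theorem 1.2.1]\label{Thm:point}
The topological $\K[[\param^*]]$-algebras $\Halg^{\wedge_b}$ and $\Mat_{|\Gamma/\uG|}(\uH^{\wedge_0})$ are isomorphic.
\end{Thm}

This is proved in Section \ref{S_point}. The results of \cite{Lo1} on ideals and Harish-Chandra bimodules rest on a stronger, sheafified statement, Theorem 2.5.3 of that paper. We prove it in Section \ref{S_sheaf}, as Theorem \ref{Thm:leaf}.

\subsection{The proof and earlier work}
For rational Cherednik algebras and special points $b$, Bezrukavnikov and Etingof, \cite{BE}, gave explicit formulas for a homomorphism from $\Halg$ to the matrix algebra. The only proof of the general case that we know is Losev's, and later papers such as \cite{Lo2} quote it. It studies the completion of $\Halg$ from the inside. Flatness is proved by means of blow-up algebras, the derivations are described by induction on the parameters, and an Euler derivation is constructed. This is done for a sheaf of jets with a flat connection. The local isomorphisms are then glued with the help of a \v{C}ech--De Rham computation, and one passes to flat sections; see \cite{Lo1}, Subsections 2.6--2.13.

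None of these steps is needed here. As in \cite{BE}, we look for matrices that satisfy (\ref{eq:rel}), but we find them as power series in the $\cb(s)$, with $\tb$ kept in the coefficients. The first obstruction is off-diagonal, so it lies in an acyclic Koszul complex. The later ones have negative degree. This kills them up to a bivector field at $\tb=0$, and that bivector field vanishes by (EG2). The same computation in cohomological degrees $1$ and $0$ shows that two solutions differ by a unique element of a certain group. So the cocycle condition in the sheafified theorem holds automatically.

Several ingredients are borrowed. The centralizer construction comes from \cite{BE}. The action of the normalizer on it, the map $\theta_0$, and the idea of testing bijectivity modulo $\param$ are taken from \cite{Lo1}. Lemma \ref{Lem:coh} adapts the computation of the twisted Hochschild cohomology of Weyl algebras in \cite{AFLS}. That computation was applied to deformations in \cite{EG} and extended to affine symplectic varieties in \cite{DE}. There the parameter $\tb$ is invertible. Lemma \ref{Lem:div} is what allows us not to invert it.

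\subsection{Conventions and notation}
We write $V=V_0\oplus V_+$, where $V_0:=V^{\uG}$ and $V_+$ is its $\omega$-orthogonal complement. Let $\uH^+=\bigoplus_n\uH^+_n$ be the graded algebra defined like $\uH$, with $V_+$ in place of $V$. It is obtained from the SRA of $(V_+,\uG)$ by a linear substitution of parameters, so (EG1)--(EG3) hold for it. Further,
$$N:=N_\Gamma(\uG),\qquad \Xi:=N/\uG,\qquad \uL:=\{p\in V^*\mid \Gamma_p=\uG\}.$$
The set $\uL$ is open in $V_0^*$, the group $\Xi$ acts freely on it, and $\Leaf:=\pi(\uL)=\uL/\Xi$ is the symplectic leaf through $\pi(b)$.

The Moyal product of functions on a symplectic vector space is written $f*g=\sum_j\tb^j\mu_j(f,g)$. The $\mu_j$ are bidifferential operators with constant coefficients. For a linear function $v$ one has $v*f=vf+\frac{\tb}{2}\{v,f\}$ and $f*v=vf-\frac{\tb}{2}\{v,f\}$.

\section{Completion theorem}\label{S_point}
\subsection{Structure of this section}
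In Subsection \ref{SS_target} we define a matrix algebra $\T$, and in Subsection \ref{SS_coh} we compute the cohomology that controls homomorphisms $\Halg\to\T$. Such a homomorphism is constructed in Subsection \ref{SS_frames}. In Subsection \ref{SS_proof_point} we pass to completions.

\subsection{The centralizer construction}\label{SS_target}
Let $U\subset\uL$ be a nonempty affine open subset stable under $N$ and $\K^\times$. Set
\begin{equation}\label{eq:B}
\B:=\prod_{n\geqslant0}\K[U]\otimes\uH^+_n,\qquad (f\otimes a)(g\otimes a'):=\sum_j\mu_j(f,g)\otimes\tb^jaa',
\end{equation}
with the product of the discrete topologies. The group $N$ acts on $\B$, and there is an evident homomorphism $\uH\to\B$. The gradings of $\K[U]$ and $\uH^+$ add up to a total degree, and every element of $\B$ has a component of each total degree $m\in\mathbb Z$.

Let $R:=\prod_n\K[U]\otimes S^nV_+$ be the algebra of functions on the formal neighborhood of $U$ in $V^*$, and let $\R$ be $R[[\tb]]$ with the Moyal product. Then $\B/\dd\B=\R\#\uG$. By (EG1), $\B\cong(R\#\uG)[[\param^*]]$ as a topological $\K[[\param^*]]$-module, compatibly with degrees and with the action of $N$.

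For an algebra $A$ containing $\K\uG$, the functions $\varphi:\Gamma\to A$ with $\varphi(hg)=h\varphi(g)$ for $h\in\uG$ form a free right $A$-module. Its endomorphism algebra $\CC(A)$ is isomorphic to $\Mat_{|\Gamma/\uG|}(A)$. We put
$$\T:=\CC(\B),\qquad \bT:=\T/\dd\T,\qquad \T_0:=\T/\param\T.$$
Define elements $\gamma,x^0_v\in\T$, for $\gamma\in\Gamma$ and $v\in V$, by
$$(\gamma\varphi)(g)=\varphi(g\gamma),\qquad (x^0_v\varphi)(g)=g(v)\varphi(g).$$
Then $\gamma x_v^0\gamma^{-1}=x^0_{\gamma v}$. The formula $(n.\varphi)(g)=n.\varphi(n^{-1}g)$, $n\in N$, induces an action of $\Xi$ on $\T$ that fixes every $\gamma$ and every $x^0_v$. Together with conjugation by $\Gamma$, this gives an action of $\Gamma\times\Xi$.

Let $\epsilon\in\T$ be the projection to the functions supported on $\uG$. Its $\Gamma$-conjugates are the diagonal matrix units. We have $\epsilon\T\epsilon=\B$ and $\epsilon\T=\bigoplus_{\gamma\in\uG\backslash\Gamma}\B\gamma$, so that
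\begin{equation}\label{eq:row}
\epsilon\bT=\bigoplus_{\gamma\in\Gamma}\R\gamma.
\end{equation}
Let $\widetilde R$ and $\tR$ be the algebras of $\uG$-equivariant maps from $\Gamma$ to $R$ and to $\R$. Geometrically, $\widetilde R$ consists of the functions on the disjoint union of the formal neighborhoods of the sets $\gamma U$, $\gamma\in\Gamma/\uG$. Letting these maps act by pointwise multiplication, we get
\begin{equation}\label{eq:smash}
\bT=\tR\#\Gamma,\qquad \T_0=\widetilde R\#\Gamma.
\end{equation}
Indeed, (\ref{eq:row}) verifies this in one row, and $\Gamma$ permutes the rows transitively. Under (\ref{eq:smash}), $x_v^0$ becomes the linear function $v$. Let $\theta_0:SV\#\Gamma\to\T_0$ be the homomorphism given by restriction of functions.

\subsection{Cohomology}\label{SS_coh}
The operators $[v,\cdot]$, $v\in V$, commute on $\bT$. So $\bT$ is a module over the abelian Lie algebra $V$. A {\it $p$-cochain} is a linear map $\bigwedge^pV\to\bT$, and $d$ is the Chevalley--Eilenberg differential. A cochain has {\it degree $m$} if all its values do. It is {\it equivariant} if it commutes with $\Gamma\times\Xi$, where $\Xi$ acts trivially on $V$.

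As a $V$-module, $\bT=\tR\oplus\bT'$, where $\bT':=\bigoplus_{\gamma\neq1}\tR\gamma$. The matrices with zero diagonal form a submodule $\bT^{\off}\subset\bT'$.

\begin{Lem}\label{Lem:coh}
\begin{enumerate}
\item $H^p(V,\bT^{\off})=0$ for all $p$.
\item $H^0(V,\bT')=H^1(V,\bT')=0$, and every $2$-cocycle of negative degree with values in $\bT'$ is a coboundary.
\item If $\alpha$ is a $p$-cocycle of degree $m<-p$ with values in $\tR$, then $\tb\alpha$ is a coboundary. The $0$-cocycles in $\tR$ are the series in $\tb$ with locally constant coefficients.
\end{enumerate}
\end{Lem}
\begin{proof}
By $\Gamma$-symmetry it suffices to treat the summands $\R\gamma$ of (\ref{eq:row}). The three assertions correspond to $\gamma\notin\uG$, to $\gamma\in\uG\setminus\{1\}$ and to $\gamma=1$. We have $[v,f\gamma]=(v*f-f*\gamma(v))\gamma$. So, modulo $\tb$, the cochain complex is the Koszul complex of the linear functions $v-\gamma(v)$, with $v$ running over a basis.

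(1) These functions have no common zero on $U$, so they generate the unit ideal of $R$. Hence the complex is acyclic modulo $\tb$. By successive approximation in $\tb$, it is acyclic.

(2) Write $\R\gamma=\prod_{n\geqslant 0}\K[U]\otimes M_n$, where $M$ is the graded $V_+$-module $(SV_+)[\tb]\gamma$. An element $u\in V_0$ acts as $\{u,\cdot\}\otimes\tb$. Since $\gamma\neq1$ is symplectic of finite order, the functions $v-\gamma(v)$, $v\in V_+$, span a space of dimension at least $2$. Hence $H^q(V_+,M/\tb M)=0$ for $q\leqslant1$. By the long exact sequence and the graded Nakayama lemma, $H^q(V_+,M)=0$ for $q\leqslant1$, and $\tb$ acts injectively on $Q:=H^2(V_+,M)=\bigoplus_{n\geqslant0}Q_n$. The Hochschild--Serre spectral sequence for $V_+\subset V$ now gives $H^q(V,\R\gamma)=0$ for $q\leqslant 1$, and
$$H^2(V,\R\gamma)=\Big(\prod_{n\geqslant0}\K[U]\otimes Q_n\Big)^{V_0}=\prod_{n\geqslant0}Q_n.$$
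The last equality holds because $\tb$ is injective on $Q$ and $U$ is connected. The right hand side has no nonzero elements of negative degree.

(3) Here $v$ acts as $\tb\{v,\cdot\}$, and $v\mapsto\{v,\cdot\}$ identifies $V$ with the constant vector fields. So cochains are series in $\tb$ of differential forms, and $d=\tb\,d_{DR}$. This gives the claim on $0$-cocycles. A $p$-cocycle of degree $m$ is a series $\alpha=\sum_{j\geqslant0}\tb^j\alpha_j$, where $\alpha_j$ is a closed form of weight $m+p-2j$ for the Euler vector field $E$. If $m<-p$, these weights are nonzero. Cartan's formula then gives $\tb\alpha=d\sum_j\tb^j\iota_E\alpha_j/(m+p-2j)$.
\end{proof}

We also use cochains $\alpha$ with values in $\dd^k\T$. The {\it leading term} $\overline\alpha$ is the induced cochain with values in $\dd^k\T/\dd^{k+1}\T=S^k\dd\otimes\bT$. If $\alpha$ has degree $m$, then the coefficients of $\overline\alpha$ have degree $m-2k$. Primitives and lifts of equivariant homogeneous cochains will always be chosen equivariant and homogeneous. This is achieved by averaging over $\Gamma\times\Xi$ and taking a homogeneous component.

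\subsection{Solving the relations}\label{SS_frames}
\begin{defi}
A {\it frame} is an equivariant linear map $x:V\to\T$, $v\mapsto x_v$, of degree $1$, such that $x-x^0$ takes values in $\dd\T$ and has leading term in $\dd\otimes\bT^{\off}$. Its {\it curvature} is $\Delta(u,v):=[x_u,x_v]-\kappa(u,v)$. A frame is {\it flat} if $\Delta=0$.
\end{defi}

A flat frame defines an $S(\param)$-algebra homomorphism $\Halg\to\T^\Xi$, $v\mapsto x_v$, $\gamma\mapsto\gamma$. It preserves degrees and lifts $\theta_0$.

The curvature of any frame is equivariant of degree $2$. For $s\in S$, the cyclic sum of $\omega_s(v,w)(u-su)$ is an alternating trilinear map on the plane $V/V^s$, so it vanishes. Since $[x_u,s]=x_{u-su}s$, the Jacobi identity gives
$$[x_u,\Delta(v,w)]+[x_v,\Delta(w,u)]+[x_w,\Delta(u,v)]=0.$$
Suppose that $\Delta$ takes values in $\dd^k\T$, where $k\geqslant1$. Then $\overline\Delta$ is a $2$-cocycle, by the last identity. Moreover, for $y:V\to\dd^k\T$,
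\begin{equation}\label{eq:change}
\text{replacing $x$ with $x+y$ replaces $\overline\Delta$ with $\overline\Delta+d\overline y$.}
\end{equation}

The next lemma supplies the factor $\tb$ required in Lemma \ref{Lem:coh}(3).

\begin{Lem}\label{Lem:div}
If $\overline\Delta$ takes values in $S^k\dd\otimes\tR$, then it is divisible by $\tb$.
\end{Lem}
\begin{proof}
Let $v_i$ be a basis of $V$, put $\partial_i:=\partial/\partial v_i$, and let $P_{ij}\in S^k\dd\otimes\widetilde R$ be the reduction of $\overline\Delta(v_i,v_j)$ modulo $\tb$. Then $P(f,g):=\sum_{i,j}P_{ij}\,\partial_if\,\partial_jg$ is a $\Gamma$-equivariant skew-symmetric biderivation of $\widetilde R$. Therefore the rule $P(f\gamma,g\gamma'):=P(f,\gamma(g))\gamma\gamma'$ defines a Hochschild $2$-cocycle on $\T_0=\widetilde R\#\Gamma$.

Put $D:=\T/(\tb\T+\dd^{k+1}\T)$, so that $\dd^kD=S^k\dd\otimes\T_0$. Write $a_0$ for the image of $a\in D$ in $\T_0$. Since $P$ is a cocycle,
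$$a\circ a':=aa'-\tfrac12P(a_0,a'_0)$$
is an associative $S(\dd)$-bilinear product on $D$. It agrees with the old product when one of the factors lies in $\K\Gamma$. In $D$ we have
$$x_u\circ x_v-x_v\circ x_u=[x_u,x_v]-P(u,v)=\kappa(u,v).$$
So $x$ defines a homomorphism $\phi:\Halg/(\tb)\to(D,\circ)$ lifting $\theta_0$.

Take $f,g\in(SV)^\Gamma$ and lift $fe,ge$ to $a,a'\in e\Halg e/(\tb)$. By (EG2), the elements $\phi(a),\phi(a')\in eDe$ commute for the new product. They also commute for the old one. Indeed, $e\in\T$ is the projection to the constant functions, so $e\T e\cong\underline e\B\underline e$, where $\underline e$ is the averaging idempotent of $\uG$. This algebra is commutative modulo $\tb$, by (\ref{eq:B}) and (EG2) for $\uH^+$. Subtracting the two commutators, we get $P(f,g)e=0$. Thus $P(f,g)=0$.

Now choose $\dim V$ algebraically independent invariants. Their Jacobian is a nonzero polynomial, so it is not a zero divisor in $\widetilde R$. Hence all $P_{ij}$ vanish.
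\end{proof}

\begin{Prop}\label{Prop:exist}
There is a flat frame.
\end{Prop}
\begin{proof}
{\it Step 1.} Start with $x=x^0$. The idempotent $\epsilon$ commutes with $x_v^0$, and $\epsilon x^0_v=v\in\B$. By the relations of $\uH$,
$$\epsilon\Delta(u,v)=-\sum_{s\in S\setminus\uG}\cb(s)\omega_s(u,v)\epsilon s.$$
By equivariance, $\Delta$ takes values in $\dd\T$ and is off-diagonal. Lemma \ref{Lem:coh}(1) and (\ref{eq:change}) produce a frame with curvature in $\dd^2\T$.

{\it Step 2.} Let $x$ be a frame with curvature in $\dd^k\T$, where $k\geqslant2$. The coefficients of $\overline\Delta$ have degree $2-2k<0$. By Lemma \ref{Lem:coh}(2) and (\ref{eq:change}), a correction with values in $\dd^k\T$ removes the $\bT'$-component of $\overline\Delta$. After that, Lemma \ref{Lem:div} gives $\overline\Delta=\tb\alpha$. The coefficients of $\alpha$ are $2$-cocycles with values in $\tR$ of degree $-2k<-2$. By Lemma \ref{Lem:coh}(3), $\overline\Delta$ is a coboundary. So a second correction with values in $\dd^k\T$ moves the curvature into $\dd^{k+1}\T$.

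The frames obtained for $k=2,3,\ldots$ converge $\dd$-adically, and the limit is flat.
\end{proof}

\begin{Rem}\label{Rem:EG2}
Step 1 does not use (EG2), and it yields (EG2) when combined with the degree argument of \cite{EG}. Take $\uG=\{1\}$, so that $\B/\tb\B$ is commutative. Step 1 gives a homomorphism $\Halg/(\tb,\dd^2)\to\T/(\tb,\dd^2)$, which is injective because $\theta_0$ is. Hence all commutators in $e\Halg e/(\tb)$ lie in $(\dd^2)$. If they lie in $(\dd^k)$ with $k\geqslant2$, their leading terms define biderivations of $(SV)^\Gamma$ of degree $-2k$. As $\Gamma$ acts freely outside of codimension $2$, these lift to polynomial bivector fields on $V^*$. Such a field of degree less than $-2$ is zero. So the commutators lie in $(\dd^k)$ for all $k$, and vanish.
\end{Rem}

\subsection{Proof of Theorem \ref{Thm:point}}\label{SS_proof_point}
We state the passage to completions in a form that also covers Section \ref{S_sheaf}. Let $J\subset(SV)^\Gamma$ be an ideal, and let $\p\subset\Halg$ be the preimage of $J(SV\#\Gamma)$. Let $f\in(SV)^\Gamma$. The elements of $\Halg$ that lift powers of $f$ have nilpotent adjoint action on $\Halg/\p^n$, so their images form an Ore set. Denote the localization by $A^{(n)}$, and put
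\begin{equation}\label{eq:A}
A:=\varprojlim A^{(n)},\qquad A_0:=\varprojlim A^{(n)}/\param A^{(n)}.
\end{equation}
Thus $A_0$ is the $J$-adic completion of $SV[f^{-1}]\#\Gamma$.

\begin{Lem}\label{Lem:complete}
Let $D$ be a topological $\K[[\param^*]]$-algebra whose topology is defined by two-sided ideals. Put $D_0:=D/\param D$, and suppose that $D\cong D_0[[\param^*]]$ as a topological module. Let $\theta:\Halg\to D$ be an $S(\param)$-algebra homomorphism whose reduction modulo $\param$ extends to an isomorphism of topological algebras $A_0\to D_0$. Then $\theta$ extends uniquely to a continuous homomorphism $A\to D$, and this is an isomorphism of topological algebras.
\end{Lem}
\begin{proof}
Let $I\subset D$ be an open ideal. For large $n$ we have $\param^nD\subset I$ and $\theta(\p^n)\subset I+\param D$, and then $\theta(\p^{n^2})\subset I$. Lifts of powers of $f$ become invertible in $D$, because they do so in $D_0$. This gives the unique extension $\theta:A\to D$.

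The maps $\param A^{(n+1)}\to\param A^{(n)}$ are surjective, so we can choose compatible linear sections of the projections $A^{(n)}\to A^{(n)}/\param A^{(n)}$. They define a continuous $\K[[\param^*]]$-linear map $\sigma:D\cong A_0[[\param^*]]\to A$. Its image is dense, since $\param$ is nilpotent in each $A^{(n)}$. The endomorphism $\theta\sigma$ of $D$ is the identity modulo $\param$, so a geometric series gives it a continuous inverse. Put $\tau:=\sigma(\theta\sigma)^{-1}$. Then $\theta\tau=\id$. Also $\tau\theta$ is the identity on the image of $\sigma$, and hence on $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:point}]
Choose a homogeneous $\Gamma$-invariant polynomial that vanishes on $V_0^*\setminus\uL$ but not at $b$. Let $U$ be its nonvanishing locus in $V_0^*$. The Moyal product has constant coefficients, so Taylor expansion of functions on $U$ at $b$ defines a homomorphism $\B\to\uH^{\wedge_0}$. By Proposition \ref{Prop:exist}, we get a homomorphism
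$$\theta:\Halg\longrightarrow\T\longrightarrow D:=\CC(\uH^{\wedge_0})\cong\Mat_{|\Gamma/\uG|}(\uH^{\wedge_0}).$$
By (EG1), $D\cong D_0[[\param^*]]$. As in (\ref{eq:smash}), $D_0=\big(\prod_{p\in\Gamma b}\K[V^*]^{\wedge_p}\big)\#\Gamma$. Modulo $\param$, the map $\theta$ sends a polynomial to its Taylor series at the points of $\Gamma b$. Let $J$ be the maximal ideal of $\pi(b)$. By the Chinese remainder theorem, this map identifies $D_0$ with the $J$-adic completion of $SV\#\Gamma$. It remains to apply Lemma \ref{Lem:complete} with $f=1$.
\end{proof}

\section{Sheafified completion theorem}\label{S_sheaf}
\subsection{Content of the section}
Subsection \ref{SS_statement} introduces the sheaves of \cite{Lo1} and states the theorem. In Subsection \ref{SS_conj} we compare two flat frames, and in Subsection \ref{SS_proof_leaf} we glue.

\subsection{Sheafified versions of the algebras}\label{SS_statement}
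From now on $J\subset(SV)^\Gamma$ is the ideal of $\overline{\Leaf}$. The sets $\Leaf_f:=\overline\Leaf\cap\{f\neq0\}$ that lie in $\Leaf$ form a base of its topology. The sheaf $\Halg^{\wedge_\Leaf}|_\Leaf$ assigns to $\Leaf_f$ the algebra $A$ from (\ref{eq:A}). Its ideal $\p^{\wedge_\Leaf}|_\Leaf$ assigns to $\Leaf_f$ the preimage of $JA_0$.

Formula (\ref{eq:B}) makes sense for every affine open $U\subset\uL$. It defines the sheaf denoted in \cite{Lo1} by $\uH^{\wedge_{\uL}}|_{\uL}$. Let $\underline J\subset(SV)^{\uG}$ be the ideal of invariants vanishing on $V_0^*$, and let $\underline\p\subset\B$ be the preimage of $\underline J(R\#\uG)$. For an affine open $W\subset\Leaf$, let $\T(W)$ be the algebra $\T$ built from the preimage $U$ of $W$ in $\uL$. In this way $\T$ and its ideal $\CC(\underline\p)$ of matrices with entries in $\underline\p$ become sheaves on $\Leaf$.

Let $\Z\subset\T$ be the preimage of the center of $\T/\tb\T$. It is a closed subalgebra containing $\tb\T$. For $z\in\Z$ and $a\in\T$ put $\{z,a\}:=\frac1\tb[z,a]$. The Jacobi identity gives $\{\Z,\Z\}\subset\Z$, so $\{\dd^k\Z,\dd^l\Z\}\subset\dd^{k+l}\Z$. For a $\K^\times$-stable $W$ set
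$$\g(W):=\{X\in\tb\dd\T(W)+\dd^2\Z(W)\mid X\text{ is $\Gamma\times\Xi$-invariant of degree }2\}.$$
Note that $\g(W)\subset\dd\Z(W)\subset\param\Z(W)$. The Campbell--Hausdorff series
$$X\star X':=X+X'+\tfrac12\{X,X'\}+\cdots$$
converges and makes $\g(W)$ a group. Formally, $X\star X'=\tb\ln(\exp(\frac1\tb X)\exp(\frac1\tb X'))$. This group acts on $\T|_W$ by the continuous automorphisms $\exp\{X,\cdot\}$. They fix $\K[[\param^*]]\Gamma$ pointwise, commute with $\Xi\times\K^\times$, and are the identity modulo $\dd$.

\begin{Thm}[\cite{Lo1}, Theorem 2.5.3]\label{Thm:leaf}
Let $\Leaf=\bigcup_iW_i$ be a covering by $\K^\times$-stable affine open subsets. There are elements $X^{ij}\in\g(W_i\cap W_j)$ with the following properties.
\begin{enumerate}
\item $X^{ji}=-X^{ij}$, and $X^{ij}\star X^{jk}\star X^{ki}=0$ on $W_i\cap W_j\cap W_k$.
\item Let $\T^{tw}$ be glued from the sheaves $\T|_{W_i}$, with transition maps $\exp\{X^{ij},\cdot\}$ from $W_j$ to $W_i$. There is a $\K^\times$-equivariant isomorphism
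$$\theta:\Halg^{\wedge_\Leaf}|_\Leaf\longrightarrow(\T^{tw})^\Xi$$
of sheaves of topological $\K[[\param^*]]\Gamma$-algebras. Modulo $\param$ it is the isomorphism induced by $\theta_0$.
\item $\theta$ maps $\p^{\wedge_\Leaf}|_\Leaf$ onto the twist of $\CC(\underline\p)^\Xi$.
\end{enumerate}
\end{Thm}

This is slightly more precise than the statement in \cite{Lo1}, where the $X^{ij}$ are only required to be invariant elements of degree $2$ in $\param\Z$.

\subsection{Conjugacy of flat frames}\label{SS_conj}
Fix a $\K^\times$-stable affine open $W\subset\Leaf$ and omit it from the notation. By (\ref{eq:B}),
\begin{equation}\label{eq:center}
\Z/\tb\T=\prod_{n\geqslant0}\K[U]\otimes Z^+_n,
\end{equation}
where $Z^+$ is the center of $\uH^+/(\tb)$. In particular, $\Z$ and $\g$ are compatible with restriction to smaller open sets.

\begin{Lem}\label{Lem:center}
Every element of $\tR^\Gamma\subset\bT$ lifts to $\Z$.
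\end{Lem}
\begin{proof}
We have $\tb\T\subset\Z$ and $\widetilde R^\Gamma=\prod_n\K[U]\otimes(S^nV_+)^{\uG}$. By (\ref{eq:center}), it suffices to show that $Z^+$ maps onto $(SV_+)^{\uG}$. Filter $\uH^+/(\tb)$ by the degree in $V_+$. By (EG1), the terms of this filtration are free $S(\dd)$-modules of finite rank. In each term, $Z^+$ is the kernel of the map that takes commutators with $\uG$ and with a basis of $V_+$. By (EG3), this map has the same rank at all points of $\dd^*$. So taking its kernel commutes with specialization at $0$.
\end{proof}

\begin{Prop}\label{Prop:unique}
For any flat frames $x,x'$ there is a unique $X\in\g$ such that $x'_v=\exp\{X,\cdot\}x_v$ for all $v\in V$.
\end{Prop}
\begin{proof}
{\it Step 1: existence.} Suppose that $x'-x$ takes values in $\dd^k\T$, where $k\geqslant1$. By (\ref{eq:change}), its leading term $\eta$ is a $1$-cocycle. The coefficients of $\eta$ have degree $1-2k$. Write $\eta=\eta_1+\eta'$ according to $\bT=\tR\oplus\bT'$. By Lemma \ref{Lem:coh}(2), $\eta'=dy$ for some $y\in S^k\dd\otimes\bT'$. If $k=1$, then $\eta_1=0$ by the definition of a frame, and we put $h:=0$. If $k\geqslant2$, then Lemma \ref{Lem:coh}(3) gives $\tb\eta_1=dh$ with $h\in S^k\dd\otimes\tR^\Gamma$. In both cases
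$$\tb\eta(v)=[-h-\tb y,v].$$
By Lemma \ref{Lem:center}, $-h-\tb y$ is the leading term of some $X_k\in\g\cap\dd^k\Z$. Then $\exp\{X_k,\cdot\}x$ is a flat frame that agrees with $x'$ modulo $\dd^{k+1}$. Replace $x$ with it and repeat. The product $X:=\cdots\star X_2\star X_1$ converges in $\g$ and takes the original $x$ to $x'$.

{\it Step 2: uniqueness.} Since $\g$ is a group, we may assume that $x'=x$. Taking the logarithm of $\exp\{X,\cdot\}$, we get $[X,x_v]=0$ for all $v$. Suppose that $X\neq0$, and let $k\geqslant1$ be maximal with $X\in\dd^k\T$. The coefficients of $\overline X$ are $0$-cocycles of degree $2-2k$. By Lemma \ref{Lem:coh}(2),(3), they are series in $\tb$ with locally constant coefficients. So $k=1$ and $\overline X$ does not involve $\tb$. But for $k=1$ the definition of $\g$ shows that $\overline X$ is divisible by $\tb$. Hence $\overline X=0$, a contradiction.
\end{proof}

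\subsection{Proof of Theorem \ref{Thm:leaf}}\label{SS_proof_leaf}
By Proposition \ref{Prop:exist}, there is a flat frame $x^i$ over each $W_i$. Let $X^{ij}\in\g(W_i\cap W_j)$ be the element taking $x^j$ to $x^i$, provided by Proposition \ref{Prop:unique}. Both $X^{ij}\star X^{ji}$ and $X^{ij}\star X^{jk}\star X^{ki}$ fix $x^i$, so they vanish by uniqueness. This proves (1).

Let $\Leaf_f\subset W_i$, and let $U$ be the preimage of $\Leaf_f$ in $\uL$. The frame $x^i$ defines a homomorphism $\theta^i:\Halg\to D:=\T(\Leaf_f)^\Xi$ lifting $\theta_0$. By Subsection \ref{SS_target}, $D\cong D_0[[\param^*]]$ with $D_0=\widetilde R^\Xi\#\Gamma$. The algebra $\widetilde R^\Xi$ consists of the $N$-equivariant maps $\Gamma\to R$. These are the functions on the formal neighborhood of
$$\pi^{-1}(\Leaf_f)=\bigsqcup_{\gamma\in\Gamma/N}\gamma U.$$
So $\theta_0$ identifies $D_0$ with the $J$-adic completion of $SV[f^{-1}]\#\Gamma$. By Lemma \ref{Lem:complete}, $\theta^i$ extends to an isomorphism from $\Halg^{\wedge_\Leaf}|_\Leaf(\Leaf_f)$ onto $D$.

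These extensions are unique. Therefore they are compatible with restrictions and with the $\K^\times$-action, and $\theta^i=\exp\{X^{ij},\cdot\}\circ\theta^j$ over $W_i\cap W_j$. So they glue to the isomorphism $\theta$ of (2).

Both ideals in (3) contain $\param$. Modulo $\param$ they are generated by $J$ and by $\underline J$, so it is enough to check that $JR=\underline JR$. The morphism $V^*/\uG\to V^*/\Gamma$ is \'etale along $\uL$. Hence, near $\uL$, the scheme-theoretic preimage of $\overline\Leaf$ is reduced. There it coincides with $V_0^*$, because $\gamma V_0^*$ meets $\uL$ only for $\gamma\in N$. Thus $JR=\underline JR$, which proves (3).\qed

\end{document}
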